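\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={15.0cm,22.0cm}]{geometry}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Opt}{\operatorname{\text{\textsc{opt}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\play}{\mathsf{Play}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Online Multi-Resource Load Balancing with Limited Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm that may revise some of its decisions can be far more
competitive than one that may not. For the migration model, this effect has been
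studied in depth on packing, covering and scheduling problems in which an object
occupies a single bin or machine.

We consider the general load balancing problem in which every job has several
options and an option places load on up to $\Delta$ resources at once. It contains
vector scheduling on unrelated machines and routing along paths with at most
$\Delta$ edges. Without migration, the competitive ratio grows with the number of
resources, even for $\Delta=1$.

We show that constant amortized migration removes this dependence, and that the
optimal deterministic competitive ratio becomes $(1+o(1))\log_2\Delta$. More
precisely, for every amortized migration factor $\beta\le 1$ we give a polynomial
time algorithm with ratio $(1+o(1))\log_2(\Delta/\beta)$ for arbitrary migration
costs, and for every $\beta>0$ we prove a lower bound of $\log_2(\Delta/\beta)-2$.
For $d$-dimensional vector scheduling with constant migration, the optimal ratio is
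$\Theta(\log d)$, whatever the number of machines. For unrestricted options on $m$
resources and every $\beta\ge1$, we show that the optimal ratio is
$\Theta(1+\log m/\log(2+\beta/\log m))$.
\end{abstract}

\section{Introduction}

Many lower bounds for \emph{online} problems exploit a few early decisions that
the algorithm is not allowed to correct. The \emph{migration} model of Sanders,
Sivadasan, and Skutella~\cite{SSS09} permits such corrections, provided that their
cost stays within a factor $\beta$ of the cost of the arriving objects. The basic
question about a problem in this model is which competitive ratio can be reached
when $\beta$ is a constant.

The answer is known for makespan minimization on identical machines~\cite{SSS09},
for bin packing~\cite{EL09,BJK20}, and for bin covering~\cite{BEJLMR19}. In these
problems an object uses one resource, and the purely online ratio is already a
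constant. In applications, however, a job often uses several resources at the same
time. A virtual machine needs processors, memory and bandwidth, a connection needs
all links of a path, and a replicated file needs several disks. Here the purely
online ratio is unbounded, so there is much more to gain from migration. In this
paper we determine how much can be gained.

\subsection*{Formal Problem Statement}

In \emph{multi-resource load balancing} we are given a set $E$ of $m$ resources.
Jobs $1,\dots,n$ arrive one by one. Job $j$ comes with a finite non-empty set
$P_j\subset\mathbb{R}_{\ge0}^E$ of \emph{options} and a \emph{migration cost}
$c_j>0$. A solution selects one option for every job. The \emph{load} of a resource
$e$ is the sum of the entries $p_e$ of the selected options $p$, and the goal is to
minimize the maximum load. We write $\Opt$ for the optimal value for the jobs that
have arrived so far. Our algorithms ignore jobs that have the zero vector as an
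option, since these can be given this option for good.

An instance is \emph{$\Delta$-sparse} if every option has at most $\Delta$ non-zero
entries. Three special cases are of particular interest.
\begin{itemize}
\item Makespan minimization on \emph{unrelated machines} is the case $\Delta=1$. In
  the subcase of \emph{restricted assignment}, a job has the same size on all
  machines that may process it.
\item In \emph{vector scheduling} on unrelated machines, every machine has $d$
  resources, and a job has one $d$-dimensional load vector per machine. Here
  $\Delta=d$.
\item In \emph{routing with at most $D$ hops}, the resources are the edges of a
  graph. The options of a request are the paths of at most $D$ edges between its
  terminals, and the entries are ratios of demand to capacity. Here $\Delta=D$.
\end{itemize}

After each arrival, an online algorithm has to output a solution. It has
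\emph{competitive ratio} $\rho$ if the maximum load is always at most $\rho\Opt$. A
job $j$ \emph{migrates}, at cost $c_j$, if its option changes from one solution to
the next. The algorithm has \emph{amortized migration factor} $\beta$ if, at all
times, the total cost of its migrations is at most $\beta\sum_j c_j$, where the sum
is over the jobs that have arrived. It has \emph{non-amortized} migration factor
$\beta$ if the migrations upon the arrival of job $j$ cost at most $\beta c_j$.
Taking $c_j$ to be the size of $j$ gives the measures of~\cite{SSS09,SV16}, and
$c_j=1$ gives the number of reassignments, also called \emph{recourse}. For
randomized algorithms, the maximum load and the migration cost are replaced by
their expectations, and the input is fixed in advance. Unless stated otherwise,
migration is amortized and jobs do not depart.

\subsection*{Known Results for Multi-Resource Load Balancing}

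Without migration, the optimal ratio is $\Theta(\log m)$. The lower bound of Azar,
Naor, and Rom~\cite{ANR95} holds for restricted assignment, and the algorithm of
Aspnes et al.~\cite{AAFPW97} handles unrelated machines and routing. For vector
scheduling on $M$ unrelated machines, the optimal ratio is
$\Theta(\log M+\log d)$~\cite{MRT13,IKKP19}. Offline, the number of resources plays
no role. There is a $2$-approximation for $\Delta=1$~\cite{LST90}, and the Lov\'asz
Local Lemma yields an $\Oh(\log\Delta/\log\log\Delta)$-approximation in
general~\cite{LLRS01,HS19}.

The work closest to ours concerns migration for $\Delta=1$. Gupta, Kumar, and
Stein~\cite{GKS14} obtained ratio $\Oh(\log\log(mn))$ with constant recourse for
restricted assignment, and Berndt, Eberle, and Megow~\cite{BEM22} extended this to
arbitrary costs. For unrelated machines, Krishnaswamy, Li, and
Suriyanarayana~\cite{KLS23} obtained ratio $2+\eps$ with recourse
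$\Oh_\eps(\log n)$, and ratio $\Oh(\log\log n/\log\log\log n)$ with constant
recourse. These algorithms round a network flow or a generalized flow, a structure
that is not available for $\Delta\ge2$.

For general options, Bhattacharya et al.~\cite{BBLS23} maintain near-optimal
\emph{fractional} solutions, with a recourse that is logarithmic in the number of
options per job. Awerbuch et al.~\cite{AAPW01} achieve a logarithmic ratio for
routing with departures, using logarithmically many reroutings. For $\Delta\ge2$,
we know of no algorithm with constant migration whose ratio is independent of the
size of the instance.

\subsection*{Our Results}

Our main result is a deterministic polynomial time algorithm whose competitive
ratio depends only on $\Delta$ and $\beta$ (Theorem~\ref{thm:sparse}). It handles
arbitrary entries and costs, and it does not need to know the optimum. A lower
bound with the same leading term (Proposition~\ref{prop:sparse}) shows that
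\begin{quote}
\emph{for every constant migration factor $\beta>0$, the optimal deterministic
competitive ratio on $\Delta$-sparse instances is $(1+o(1))\log_2\Delta$.}
\end{quote}
Thus a constant amount of migration brings the online problem within a factor
$\Oh(\log\log\Delta)$ of the best known offline approximation. We obtain ratio
$\Oh(\log d)$ for vector scheduling on any number of machines, and $\Oh(\log D)$
for routing with at most $D$ hops in any graph. For $\Delta=1$ the ratio is a
constant, which we do not try to optimize.

We also study the dense case, where $\Delta$ may be as large as $m$. Here fewer
than $\log m$ migrations per job gain only a constant factor over the purely online
ratio, and a constant ratio requires $\beta=m^{\Omega(1)}$. The following table
lists our bounds. In it, $o(1)$ tends to zero as the argument of the logarithm grows.

\begin{table}[h!]
\centering
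\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Instances & Migration & Lower Bound & Competitive Ratio\\
\midrule
$\Delta$-sparse & $0<\beta\le1$ & $\log_2(\Delta/\beta)-2$ & $(1+o(1))\log_2(\Delta/\beta)$\\
$\Delta$-sparse & $1\le\beta\le\Delta^{1-\delta}$ & $\delta\log_2\Delta-2$ & $(1+o(1))\log_2\Delta$\\
vector scheduling & $1\le\beta\le\log_2 d$ & $\Omega(\log d)$ & $(1+o(1))\log_2 d$\\
$m$ resources & $\beta\ge1$ & $\Omega\big(1+\frac{\log m}{\log(2+\beta/\log m)}\big)$
 & $\Oh\big(1+\frac{\log m}{\log(2+\beta/\log m)}\big)$\\
\bottomrule
\end{tabular}
\end{table}

The lower bounds hold for unit costs and unbounded running time. Up to a constant
factor, they also hold for randomized algorithms. The upper bound in the last row
is the only one that is not achieved in polynomial time. We leave open the optimal
ratio for $\beta\ge\Delta^{1-o(1)}$ when $m$ is unbounded.

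Finally, we check the other variants that were considered for bin covering
in~\cite{BEJLMR19}. Already for $\Delta=1$, the main result has no analogue for
non-amortized migration or for the covering objective (Section~\ref{sec:other}). It
has none for departures either, where ratio $\rho$ requires recourse
$n^{\Omega(1/\rho)}$~\cite{KLS23}.

\subsection*{Related Results}

\paragraph*{Makespan Minimization and Santa Claus:}
On identical machines, ratio $1+\eps$ is possible with a non-amortized migration
factor that depends only on $\eps$~\cite{SSS09}. Deppert et al.~\cite{DFMV26}
recently showed that this dependence must be exponential. Skutella and
Verschae~\cite{SV16} treat departures and the covering objective with amortized
migration. Uniformly related machines are studied in~\cite{Maack22,BFJ25}.
Choudhury et al.~\cite{CDGK14} allow a small fraction of the jobs to be rejected
under restricted assignment, which resembles our range $\beta<1$.

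\paragraph*{Bin Packing and Bin Covering:}
Bin packing admits asymptotic ratio $1+\eps$ with constant migration~\cite{EL09},
even with departures~\cite{BJK20}. For bin covering, Berndt et al.~\cite{BEJLMR19}
showed that ratio $1+\eps$ is achievable with amortized migration and no
departures, and that $3/2$ is the threshold in the other three variants.

\paragraph*{Techniques:}
Our main algorithm builds on three known ideas. Exponential prices are due to
Aspnes et al.~\cite{AAFPW97}. Keeping the jobs of highest value per unit of load,
and pricing a resource by its whole profile of values, comes from online allocation
with free disposal~\cite{FKMMP09,DHKMY13}. Bounding recourse by monotone dual
values appears in~\cite{GKS14,KLS23}. What we add is a way to reinsert discarded
jobs into the same capacity, although discarding a job frees resources that were
not overloaded. Our lower bounds extend the halving argument of~\cite{ANR95}. The
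algorithm for the dense case adapts the logarithmic method of Bentley and
Saxe~\cite{BS80}, which Barba et al.~\cite{Barba19} used to trade colors against
recolorings.

\section{Amortized Migration in the Sparse Case}\label{sec:sparse}

We first prove the lower bound for $\Delta$-sparse instances and then give an
algorithm that matches its leading term for all $\beta\le1$.

\subsection{Lower Bound}

In the following construction, a job has $\Delta$ independent chances to occupy a
resource that the optimal solution avoids. The adversary exploits these chances one
after another, so that a migration can repair only one of them.

\begin{proposition}\label{prop:sparse}
Let $\Delta\ge1$ be an integer and $\beta>0$. On $\Delta$-sparse instances, every
deterministic algorithm with amortized migration factor $\beta$ has competitive
ratio at least $\log_2(\Delta/\beta)-2$. Every such randomized algorithm has ratio
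at least $\frac12\log_2(\Delta/\beta)-\frac32$. This holds even if all costs are
$1$, all entries are $0$ or $1$, and the optimum is known.
\end{proposition}

\begin{proof}
Let $K=\lfloor\log_2(\Delta/\beta)\rfloor$. We may assume $K\ge1$. We define a
procedure $\play(S,k)$ for an ordered set $S$ of $(2\Delta)^k$ resources. The input
is generated by $\play(E,K)$, where $|E|=(2\Delta)^K$.

If $k=0$, no job is released, and we say that the single resource in $S$ is
\emph{tested} at this moment. If $k\ge1$, we split $S$, following its order, into
$(2\Delta)^{k-1}$ groups of $\Delta$ pairs each. We release one job per group. Its
options are the $2^\Delta$ ways to put load $1$ on one resource from each pair of
its group. Then we do the following for $t=1,\dots,\Delta$.
\begin{enumerate}
\item For each of these jobs, select the resource of its $t$-th pair that the job
  currently occupies. Let $S_t$ be the set of selected resources, ordered like the
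  jobs.
\item Call $\play(S_t,k-1)$.
\end{enumerate}

There are $\Delta^K$ tests, all on different resources. The number of jobs is
\[
n=\sum_{k=1}^K\Delta^{K-k}(2\Delta)^{k-1}<\Delta^{K-1}2^K .
\]
The sets $S_1,\dots,S_\Delta$ are disjoint, and each job has an option that avoids
all of them. By induction on $k$, these options give load at most $1$ everywhere.
Hence $\Opt=1$ after every arrival.

Consider a test of a resource $e$. In each of the $K$ enclosing calls with $k\ge1$,
the resource $e$ was selected for some job, which occupied it at that time. This job
still occupies $e$ at the test, unless it has migrated during the recursive call on
the set $S_t$ containing $e$. A migration of a job takes place during at most one of
the $\Delta$ recursive calls that follow its release, and only one resource of the
corresponding set $S_t$ belongs to the job. Each migration therefore affects at most
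one test. There are at most $\beta n$ migrations, so the average load of a resource
at the time of its test is at least
\[
K-\frac{\beta n}{\Delta^K}\ \ge\ K-\frac{\beta2^K}{\Delta}\ \ge\ K-1 .
\]
This proves the deterministic bound.

Against a randomized algorithm, we select from each pair a uniformly random
resource instead. The input is then independent of the algorithm, and still
$\Opt=1$. Identify a test by the indices $t$ of its enclosing calls. The position of
the tested resource within an enclosing set $S_t$ depends only on coin flips made
after $S_t$ is chosen. So the job at this position occupies the resource with
probability $1/2$ when $S_t$ is chosen. The same count now gives an expected
average load of at least $K/2-1$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:sparse}
For every integer $\Delta\ge1$, every $\beta\in(0,1]$ and every
$\eps\in(0,1/2]$, there is a deterministic algorithm for $\Delta$-sparse instances
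with polynomial running time, amortized migration factor $\beta$, and competitive
ratio
\[
(1+4\eps)\log_2(\Delta/\beta)+\Oh\big(\eps^{-1}\log(1/\eps)\big).
\]
\end{theorem}

For large $\lambda=\log_2(\Delta/\beta)$, the choice
$\eps=\sqrt{(\log\lambda)/\lambda}$ gives ratio
$\lambda+\Oh(\sqrt{\lambda\log\lambda})$.

The algorithm maintains a price for every resource and gives each job a cheapest
option. When a resource is overloaded, it evicts jobs of low priority and inserts
them again. An eviction also relieves up to $\Delta-1$ other resources. If prices
followed the true loads, they would drop there, and we could no longer bound earlier
prices by current ones. We therefore let evicted jobs keep contributing to the
prices.

These outdated contributions could themselves drive the prices up. Two features
keep them small. First, a job that pays a high price gets a high priority, so its
contribution is at most $\Oh(1/\eps)$ times the weight that protects it from
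eviction. Second, the capacity is so large that only a tiny fraction of the total
weight is ever evicted.

\paragraph{Parameters.}
We set
\[
a=2-\eps,\qquad A=\frac1\eps\log_a\frac{12}{\eps},\qquad
H=\log_a\frac{36\Delta}{\beta\eps^2},\qquad K=A+H+1,
\]
and $\psi(z)=\max\{0,\,a^{z-A}-1\}$. The shift by $A$ makes prices collapse whenever
our estimate of the optimum grows. This will allow us to raise the estimate without
moving any job.

\begin{lemma}\label{lem:psi}
For all $z\ge0$ and $u\in[0,1]$ we have:
\begin{enumerate}[label=(\alph*)]
\item $\psi(z+u)-\psi(z)\le(1-\eps)\,u\,(\psi(z)+1)$.
\item $(1+\eps)\,\psi\big(z/(1+\eps)\big)\le\frac\eps8\,\psi(z)$.
\item $\Delta\cdot\max\{0,\,z-(K-1)\}\le\frac{\beta\eps^2}{12}\,\psi(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\psi(z+u)+1\le a^u(\psi(z)+1)$, and convexity gives
$a^u-1\le(a-1)u=(1-\eps)u$.

(b) The left side vanishes unless $z>(1+\eps)A$. In that case
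$z/(1+\eps)<z-\eps A$, and so
\[
\psi\big(z/(1+\eps)\big)\le a^{-\eps A}a^{z-A}-1\le a^{-\eps A}\psi(z)
=\tfrac{\eps}{12}\psi(z).
\]
Now use $1+\eps\le3/2$.

(c) Let $v=z-(K-1)\ge0$. Since $a\ge3/2$, we get
$\psi(z)=a^{H+v}-1\ge a^H(a^v-1)\ge a^Hv\ln a\ge a^Hv/3$. The claim follows from the
definition of $H$.
\end{proof}

\paragraph{Records, Prices and Invariants.}
The algorithm keeps an estimate $T$, which is initially the smallest value of
$\|p\|_\infty$ over the options $p$ of the first job. The estimate only grows. A
\emph{phase} is a period in which $T$ does not change. An option $p$ is
\emph{admissible} if $\|p\|_\infty\le T$.

Whenever a job is given an option $p$, the algorithm creates a \emph{record}. It
stores the job, the option $p$, a \emph{base weight} $b$, a \emph{price} $q$, and
the \emph{weight}
\[
w=b+\tfrac{\eps}{2}\,q .
\]
These values never change. On a resource $e$ with $p_e>0$, the record has
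\emph{priority} $\theta_e=w/(\Delta p_e)$. A record is \emph{live} until it is
\emph{evicted}. The live records form the current solution, but evicted records are
stored as well.

For $\theta>0$, let $L_e(\theta)$ be the sum of $p_e$ over all records, live or
evicted, whose priority on $e$ is at least $\theta$. The \emph{price} of the
resource $e$ and the \emph{potential} are
\[
y_e=\int_0^\infty\psi\big(L_e(\theta)/T\big)\,d\theta
\qquad\text{and}\qquad
\Psi=T\sum_{e\in E}y_e .
\]
The integral is finite, because $L_e$ is a step function that is eventually zero.
Since records are never deleted, \emph{prices and potential do not decrease during
a phase}. Let $Q$ be the total price of the live records that were created in the
current phase. We maintain the following invariants.
\begin{enumerate}[label=I\arabic*]
\item\label{inv:T} We have $T\le(1+\eps)\Opt$, and the option of every record is
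  admissible.
\item\label{inv:Q} We have $Q\le\Psi$.
\item\label{inv:load} The live records put load at most $KT$ on every resource.
\end{enumerate}

\paragraph{Insertion Procedure.}
Let $C$ denote the total migration cost of the jobs that have arrived. An arriving
job is put into a queue. As long as the queue is not empty, we remove a job $j$ from
it and perform one \emph{iteration}, which has three steps.
\begin{enumerate}
\item \emph{Selection.} Find an admissible option $p\in P_j$ that minimizes
  $q=\ip yp$. If there is no admissible option, or if $Q+q>\Psi$, multiply $T$ by
  $1+\eps$ and repeat this step. This starts a new phase, so the prices are
  recomputed and $Q$ becomes $0$.
\item \emph{Placement.} Create a live record for $j$ with option $p$, price $q$ and
  base weight $b=c_j+C/j^2$.
\item \emph{Eviction.} While the live records put load more than $KT$ on some
  resource $e$, take a live record with $p_e>0$ that has lowest priority on $e$.
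  Evict it and put its job into the queue. We say that it is evicted \emph{by $e$}.
\end{enumerate}
Once the queue is empty, every job has exactly one live record, and we output this
solution. The term $C/j^2$ only serves to bound the running time.

\begin{lemma}\label{lem:inv}
Step~1 terminates, and the invariants hold after every iteration.
\end{lemma}

\begin{proof}
We show that $T$ is not raised if $T\ge\Opt$. In this case, let $p^*_i$ be the
option of job $i$ in an optimal solution. All these options are admissible. Consider
a live record of a job $i$ that was created in the current phase. Its price was
minimal among the admissible options when it was created, and prices have not
decreased since. So its price is at most $\ip y{p^*_i}$ for the current $y$.
Similarly, $q\le\ip y{p^*_j}$. Each job has at most one live record and $j$ has
none, so
\[
Q+q\ \le\ \sum_i\ip y{p^*_i}\ \le\ T\sum_e y_e\ =\ \Psi .
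\]
Hence $T$ is raised only if $T<\Opt$. Initially $T=\Opt$, and neither $T$ nor
$\Opt$ ever decreases. This gives termination and~\ref{inv:T}.

The value $Q$ increases only in step~2, after the check in step~1, and $\Psi$
decreases only when $Q$ is reset to $0$. So~\ref{inv:Q} holds at all times. Step~3
enforces~\ref{inv:load}.
\end{proof}

\paragraph{Analysis.}
Fix the moment after some iteration. Let $\Psi_k$ be the potential at the end of
phase $k$, where the current phase is considered to end now. Let $Z=\sum_k\Psi_k$,
and let $X$ be the total weight of all evicted records. We bound $X$ in terms of
$Z$, and then $Z$ in terms of $X$ and $C$.

\begin{lemma}\label{lem:evict}
We have $X\le\frac{\beta\eps^2}{12}Z$.
\end{lemma}

\begin{proof}
Fix a phase $k$ with estimate $T$, and let $L_e$ refer to the end of this phase. Let
$F_e(\theta)$ be the sum of $p_e$ over the records that are evicted by $e$ during
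the phase and have priority at least $\theta$ on $e$. We claim that
\begin{equation}\label{eq:F}
F_e(\theta)\le\max\{0,\,L_e(\theta)-(K-1)T\}.
\end{equation}
Suppose $F_e(\theta)>0$, and consider the last eviction counted in $F_e(\theta)$.
Just before it, the live load on $e$ exceeded $KT$, and all live records on $e$ had
priority at least $\theta$. By~\ref{inv:T}, the records that stayed live put load
more than $(K-1)T$ on $e$. They are counted in $L_e(\theta)$ and are different from
the records counted in $F_e(\theta)$. This proves~\eqref{eq:F}.

A record evicted by $e$ has weight $\Delta p_e\theta_e$. By~\eqref{eq:F} and
Lemma~\ref{lem:psi}(c), the weight evicted during the phase is therefore
\[
\Delta\sum_e\int_0^\infty F_e(\theta)\,d\theta
\ \le\ \frac{\beta\eps^2}{12}\,T\sum_e\int_0^\infty\psi\big(L_e(\theta)/T\big)\,d\theta
\ =\ \frac{\beta\eps^2}{12}\,\Psi_k .
\]
Summing over the phases completes the proof.
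\end{proof}

\begin{lemma}\label{lem:potential}
We have $Z\le24C/\eps$ and $X\le\beta C$.
\end{lemma}

\begin{proof}
Consider the creation of a record with option $p$, and let $y$ be the prices just
before it. For a resource $e$ with $p_e>0$, the function $L_e$ increases by
$p_e\le T$ on the interval $(0,\theta_e]$ and is unchanged elsewhere. By
Lemma~\ref{lem:psi}(a), the price of $e$ increases by at most
\[
(1-\eps)\frac{p_e}{T}\int_0^{\theta_e}\Big(\psi\big(L_e(\theta)/T\big)+1\Big)d\theta
\ \le\ (1-\eps)\frac{p_e}{T}\,(y_e+\theta_e).
\]
We have $p_e\theta_e=w/\Delta$, and there are at most $\Delta$ such resources. Hence
the potential increases by at most
\[
(1-\eps)(q+w)=(1-\eps)\big(b+(1+\tfrac\eps2)q\big)\le b+(1-\tfrac\eps2)\,q .
\]
Evictions do not change the potential. By Lemma~\ref{lem:psi}(b), phase $k+1$ starts
with potential at most $\frac\eps8\Psi_k$, and the first phase starts with potential
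$0$. Summing over all phases gives
\begin{equation}\label{eq:Z}
Z\ \le\ \frac\eps8Z+\sum b+\Big(1-\frac\eps2\Big)\sum q ,
\end{equation}
where both sums range over all records.

The base weights of the evicted records sum to at most $X$. Each job has at most one
live record, so the base weights of the live records sum to at most
$\sum_j(c_j+C/j^2)\le3C$. Thus $\sum b\le X+3C$.

The records that are created in phase $k$ and are still live at its end have total
price at most $\Psi_k$, by~\ref{inv:Q}. Every other record has been evicted, and
its price satisfies $q\le2w/\eps$. Thus $\sum q\le Z+2X/\eps$.

Substituting both bounds into~\eqref{eq:Z} and using Lemma~\ref{lem:evict} with
$\beta\le1$, we obtain
\[
\frac{3\eps}{8}Z\ \le\ 3C+\frac2\eps X\ \le\ 3C+\frac\eps4Z .
\]
Hence $Z\le24C/\eps$. Applying Lemma~\ref{lem:evict} again gives
$X\le2\beta\eps C\le\beta C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
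A job $j$ migrates only after one of its records has been evicted, and this record
has weight at least $c_j$. So the total migration cost is at most $X\le\beta C$.

By~\ref{inv:T} and~\ref{inv:load}, the maximum load is at most $(1+\eps)K\Opt$. We
have $\log_2a=1+\log_2(1-\eps/2)\ge1-\eps$, and therefore
\[
(1+\eps)K\le\frac{1+\eps}{1-\eps}\log_2\frac\Delta\beta+\Oh\Big(\frac1\eps\log\frac1\eps\Big)
\le(1+4\eps)\log_2\frac\Delta\beta+\Oh\Big(\frac1\eps\log\frac1\eps\Big).
\]

It remains to bound the running time. Every record created while the arrival of
job $t$ is processed has weight at least $C/t^2$. Lemma~\ref{lem:potential} holds
after every iteration, so at most $t^2$ of these records are evicted during this
time. In addition, at most $t-1$ older records are evicted. Hence the queue is empty
after $\Oh(t^2)$ iterations. By~\ref{inv:T}, the number of phases is polynomial in
the input size and $1/\eps$. Each price is a sum with at most one term per record.
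The algorithm thus performs polynomially many arithmetic operations, where we count
an evaluation of $\psi$ as one operation.
\end{proof}

Apart from the initial choice of $T$, the options of a job are accessed only by
asking for a cheapest admissible one. They need not be listed explicitly. For
routing, this query is a shortest path problem with a hop bound, and the initial $T$
is given by the corresponding bottleneck path problem. So we obtain the following.

\begin{corollary}\label{cor:apps}
With amortized migration factor $1$ and arbitrary costs, there are deterministic
polynomial time algorithms with competitive ratio $(1+o(1))\log_2d$ for
$d$-dimensional vector scheduling on unrelated machines, and $(1+o(1))\log_2D$ for
routing with at most $D$ hops.
\end{corollary}

\section{Amortized Migration in the Dense Case}\label{sec:dense}

The instances of Proposition~\ref{prop:sparse} have many more than $\Delta$
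resources. We now express the ratio in terms of the number of resources alone. The
lower bound of this section also shows that Corollary~\ref{cor:apps} is
asymptotically optimal for vector scheduling.

\subsection{Lower Bound}

\begin{proposition}\label{prop:dense}
Let $r\ge2$ and $K\ge1$ be integers. Every deterministic or randomized algorithm
with amortized migration factor $\beta$ has competitive ratio at least
$K/8-\beta/r$, even for unit costs,
\begin{enumerate}[label=(\alph*)]
\item on instances with $(2r)^K$ resources, and
\item for vector scheduling on unrelated machines with $d=(2r)^K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $R=\{0,\dots,r-1\}$. The input has $N=r^K$ steps, indexed by the strings in
$R^K$ in lexicographic order. We write $\tau|k$ for the prefix of length $k$ of
$\tau$. For $\tau<\sigma$, let $\ell(\tau,\sigma)$ be the first position in which
the two strings differ. Given $\sigma$ and $\ell$, there are exactly
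$\sigma_\ell\,r^{K-\ell}$ strings $\tau<\sigma$ with $\ell(\tau,\sigma)=\ell$.

For every non-empty string $u$ over $R$ of length at most $K$, we draw an
independent uniform bit $s(u)$. The resources are the pairs
$(\sigma,z)\in R^K\times\{0,1\}^K$. In step $\tau$, one job arrives, which we also
call $\tau$. Its options are indexed by the set $G$ of all maps
$x\colon\{1,\dots,K\}\times R\to\{0,1\}$. Option $x$ puts load $r^{\ell-1-K}$ on
$(\sigma,z)$ if $\sigma>\tau$ and, for $\ell=\ell(\tau,\sigma)$,
\[
z_k\ne s(\sigma|k)\ \text{ for all }k<\ell
\qquad\text{and}\qquad z_\ell=x(\ell,\sigma_\ell).
\]
All other entries are zero. Since $\sigma|k=\tau|k$ for $k<\ell$, the job depends
only on the bits of prefixes of $\tau$.

We first show that $\Opt\le1$. Give job $\tau$ the option $x^\tau$ for which
$x^\tau(\ell,i)$ is the bit of the string obtained by appending $i$ to
$\tau|(\ell-1)$. Then $\tau$ loads $(\sigma,z)$ only if $\ell(\tau,\sigma)$ is the
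first index $\ell$ with $z_\ell=s(\sigma|\ell)$. This index is determined by the
resource, so its load is at most $\sigma_\ell\,r^{K-\ell}\cdot r^{\ell-1-K}<1$.

For the algorithm, consider the resource $e_\sigma=(\sigma,z)$ with
$z_k\ne s(\sigma|k)$ for all $k$. Let $\Lambda_\sigma$ be its load after step
$\sigma$. A job $\tau<\sigma$ with $\ell=\ell(\tau,\sigma)$ contributes
$r^{\ell-1-K}$ to this load exactly if its option satisfies
$x(\ell,\sigma_\ell)\ne s(\sigma|\ell)$. Just before the first step with prefix
$\sigma|\ell$, the job is present, and the bit $s(\sigma|\ell)$ has not yet
influenced the input. At that time the condition holds with probability $1/2$. It
then still holds after step $\sigma$, unless the job migrates in a step with prefix
$\sigma|\ell$.

Now consider one migration, of job $\tau$ in step $\tau'>\tau$, and let
$\ell=\ell(\tau,\tau')$. It is relevant only for the $r^{K-\ell}$ strings $\sigma$
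with prefix $\tau'|\ell$. So it accounts for a loss of at most
$r^{K-\ell}\cdot r^{\ell-1-K}=1/r$ in $\sum_\sigma\Lambda_\sigma$. The expected
number of migrations is at most $\beta N$, and hence
\[
\sum_\sigma\mathbb{E}[\Lambda_\sigma]
\ \ge\ \sum_\sigma\sum_{\ell=1}^K\frac{\sigma_\ell}{2r}-\frac{\beta N}{r}
\ =\ N\Big(\frac{K(r-1)}{4r}-\frac\beta r\Big)
\ \ge\ N\Big(\frac K8-\frac\beta r\Big).
\]
For an algorithm with ratio $\rho$, each of the $N$ terms on the left is at most
$\rho$. This proves (a).

(b) Take one machine for every $i\in G$, and let the resources from (a) be the
dimensions. In step $\tau$, release a job $(\tau,g)$ for every $g\in G$. Its vector
on machine $i$ is the option $i\oplus g$ of job $\tau$, where $\oplus$ is addition
modulo $2$. Placing $(\tau,g)$ on machine $g\oplus x^\tau$ gives every machine
exactly one copy of each option $x^\tau$. Hence $\Opt\le1$.

Let $\Lambda_\sigma$ now be the load in dimension $e_\sigma$ after step $\sigma$,
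summed over all machines. There are $|G|$ times as many jobs as before, and the
argument from (a) applies to each of them. It gives
$\sum_\sigma\mathbb{E}[\Lambda_\sigma]\ge|G|N(K/8-\beta/r)$. On the other hand,
$\mathbb{E}[\Lambda_\sigma]\le|G|\rho$ for every $\sigma$.
\end{proof}

\begin{corollary}\label{cor:dense}
For $m\ge2$ resources and amortized migration factor $\beta$, every algorithm has
competitive ratio $\Omega\big(1+\log m/\log(2+\beta/\log m)\big)$. The same bound
holds for vector scheduling with $d$ in place of $m$.
\end{corollary}

\begin{proof}
Let $x=\beta/\log_2m$, $r=\lceil2+(64x)^2\rceil$ and
$K=\lfloor\log_2m/\log_2(2r)\rfloor$. Then $(2r)^K\le m$ and
$\log(2r)=\Oh(\log(2+x))$. If $K=0$, the claim is trivial. Otherwise
$K\ge\log_2m/(2\log_2(2r))$. Together with $\log_2(2r)\le2\sqrt r$, this gives
$rK\ge\frac14\sqrt r\log_2m\ge16\beta$. By Proposition~\ref{prop:dense}, the ratio
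is at least $K/16$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:dense}
For $m\ge2$ resources and every $\beta\ge1$, there is a deterministic algorithm, not
necessarily running in polynomial time, with amortized migration factor $\beta$ and
competitive ratio $\Oh\big(1+\log m/\log(2+\beta/\log m)\big)$.
\end{theorem}

\begin{proof}
Let $h=\lceil\log_2(m+1)\rceil$. If $\beta<h$, the claimed ratio is
$\Theta(\log m)$, and we apply Theorem~\ref{thm:sparse} with $\Delta=m$ and
migration factor $1$. Otherwise let $B=1+\lfloor\beta/h\rfloor\ge2$ and
$K=\lceil\log_B(m+1)\rceil\le h$. We give an algorithm with ratio $4(K+2)$ that
migrates each job at most $K(B-1)\le\beta$ times. This suffices, because
$\log B=\Omega(\log(2+\beta/\log m))$.

Let $T$ be the smallest power of two with $T\ge\Opt$. Whenever $T$ changes, a new
phase begins, and all earlier jobs keep their options forever. We show that the jobs
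of one phase cause load at most $(K+2)T$. The total load is then at most
$2(K+2)T\le4(K+2)\Opt$.

Number the jobs of the phase $1,2,\dots$. Let $v_j$ be the minimum of $\|p\|_1/T$
over the options of $j$ with $\|p\|_\infty\le T$. An optimal solution shows that
$\sum_jv_j\le m$. So $n_j=\lfloor v_1+\dots+v_j\rfloor$ can be written with $K$
digits in base $B$, which we number $0,\dots,K-1$ from the least significant one.
After job $t$ has arrived, we assign the jobs $j\le t$ as follows.
\begin{itemize}
\item If $n_j=n_t$, then $j$ uses an option attaining $v_j$. Apart from the first of
  these jobs, their values $v_j$ sum to less than $1$. Together they cause load at
  most $2T$.
\item Otherwise, $j$ belongs to \emph{group} $\ell$, where $\ell$ is the most
  significant digit in which $n_j$ and $n_t$ differ. Each of the $K$ groups is
  assigned by a solution that is optimal for this group alone, and so causes load at
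  most $T$. This solution is recomputed only when the group changes.
\end{itemize}
This gives the load bound. A job that has entered a group stays in some group, and
the index of its group never decreases. Group $\ell$ is determined by
$\lfloor n_t/B^\ell\rfloor$, and this number takes at most $B-1$ values while a
given job is in the group. Hence each job migrates at most $K(B-1)$ times.
\end{proof}

\section{Non-amortized Migration and Covering}\label{sec:other}

We end with two short examples that delimit Theorem~\ref{thm:sparse}. Both use
restricted assignment on $m$ machines, and the cost of a job is its size, as
in~\cite{BEJLMR19}. The first is the instance of~\cite{ANR95} with shrinking job
sizes.

\begin{proposition}\label{prop:nonamortized}
If $m$ is a power of two, every deterministic algorithm with a finite non-amortized
migration factor $\beta$ has competitive ratio at least $\frac12\log_2m$.
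\end{proposition}

\begin{proof}
Let $\delta=1/(\lfloor\beta\rfloor+1)$. Initially all machines are active. In round
$i=1,\dots,\log_2m$, we pair up the active machines. For each pair we release jobs
of size $\delta^i$ and total size $1$ that may use only these two machines. As
$\beta\delta<1$, no job of an earlier round can migrate. After the round, one
machine of each pair holds at least half of these jobs, and we deactivate the other
one. The last active machine has load at least $\frac12\log_2m$. Placing all jobs of
each pair on its deactivated machine gives maximum load $1$.
\end{proof}

In the covering, or Santa Claus, version the minimum load is to be maximized. An
algorithm has ratio $\rho$ if its minimum load is always at least $1/\rho$ times the
optimal one.

\begin{proposition}\label{prop:covering}
For $m\ge2$, every deterministic algorithm for the covering version with a finite
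competitive ratio $\rho$ has amortized migration factor at least $(m-1)/2$.
\end{proposition}

\begin{proof}
Let $R=2\rho\ge2$ and $W=(m-1)\sum_{k=1}^mR^k$. The first job has size $W$ and may
use every machine. In round $k=1,\dots,m$, each machine other than $k$ receives a
job of size $R^k$ that may use only this machine. After round $k$, the optimum is at
least $R^k$. Without the first job, machine $k$ has load less than
$2R^{k-1}=R^k/\rho$. So the first job must be on machine $k$ after round $k$, and it
migrates at least $m-1$ times. This costs at least $(m-1)W$, while the total size of
all jobs is $2W$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AAFPW97} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and machine scheduling.
\emph{J. ACM} 44(3), 1997.

\bibitem{AAPW01} B.~Awerbuch, Y.~Azar, S.~Plotkin, and O.~Waarts.
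Competitive routing of virtual circuits with unknown duration.
\emph{J. Comput. Syst. Sci.} 62(3), 2001.

\bibitem{ANR95} Y.~Azar, J.~Naor, and R.~Rom.
The competitiveness of on-line assignments.
\emph{J. Algorithms} 18(2), 1995.

\bibitem{Barba19} L.~Barba, J.~Cardinal, M.~Korman, S.~Langerman, A.~van Renssen, M.~Roeloffzen, and S.~Verdonschot.
Dynamic graph coloring.
\emph{Algorithmica} 81(4), 2019.

\bibitem{BS80} J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms} 1(4), 1980.

\bibitem{BEM22} S.~Berndt, F.~Eberle, and N.~Megow.
Online load balancing with general reassignment cost.
\emph{Oper. Res. Lett.} 50(3), 2022.

\bibitem{BEJLMR19} S.~Berndt, L.~Epstein, K.~Jansen, A.~Levin, M.~Maack, and L.~Rohwedder.
Online bin covering with limited migration.
arXiv:1904.06543, 2019.

\bibitem{BJK20} S.~Berndt, K.~Jansen, and K.-M. Klein.
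Fully dynamic bin packing revisited.
\emph{Math. Program.} 179, 2020.

\bibitem{BBLS23} S.~Bhattacharya, N.~Buchbinder, R.~Levin, and T.~Saranurak.
Chasing positive bodies.
In \emph{FOCS}, 2023.

\bibitem{BFJ25} H.~Brinkop, D.~Fischer, and K.~Jansen.
Robust scheduling on uniform machines.
arXiv:2508.08979, 2025.

\bibitem{CDGK14} A.~R. Choudhury, S.~Das, N.~Garg, and A.~Kumar.
Rejecting jobs to minimize load and maximum flow-time.
arXiv:1410.1839, 2014.

\bibitem{DFMV26} M.~A. Deppert, D.~Fischer, C.~Mathwieser, and J.~Verschae.
An exponential lower bound on the migration factor for online makespan scheduling.
arXiv:2612.11324, 2026.

\bibitem{DHKMY13} N.~R. Devanur, Z.~Huang, N.~Korula, V.~S. Mirrokni, and Q.~Yan.
Whole-page optimization and submodular welfare maximization with online bidders.
In \emph{EC}, 2013.

\bibitem{EL09} L.~Epstein and A.~Levin.
A robust APTAS for the classical bin packing problem.
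\emph{Math. Program.} 119, 2009.

\bibitem{FKMMP09} J.~Feldman, N.~Korula, V.~S. Mirrokni, S.~Muthukrishnan, and M.~P\'al.
Online ad assignment with free disposal.
In \emph{WINE}, 2009.

\bibitem{GKS14} A.~Gupta, A.~Kumar, and C.~Stein.
Maintaining assignments online: Matching, scheduling, and flows.
In \emph{SODA}, 2014.

\bibitem{HS19} D.~G. Harris and A.~Srinivasan.
The Moser--Tardos framework with partial resampling.
\emph{J. ACM} 66(5), 2019.

\bibitem{IKKP19} S.~Im, N.~Kell, J.~Kulkarni, and D.~Panigrahi.
Tight bounds for online vector scheduling.
\emph{SIAM J. Comput.} 48(1), 2019.

\bibitem{KLS23} R.~Krishnaswamy, S.~Li, and V.~Suriyanarayana.
Online unrelated-machine load balancing and generalized flow with recourse.
In \emph{STOC}, 2023. arXiv:2211.16216.

\bibitem{LLRS01} T.~Leighton, C.-J. Lu, S.~Rao, and A.~Srinivasan.
New algorithmic aspects of the Local Lemma with applications to routing and partitioning.
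\emph{SIAM J. Comput.} 31(2), 2001.

\bibitem{LST90} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Math. Program.} 46, 1990.

\bibitem{Maack22} M.~Maack.
Online load balancing on uniform machines with limited migration.
arXiv:2209.00565, 2022.

\bibitem{MRT13} A.~Meyerson, A.~Roytman, and B.~Tagiku.
Online multidimensional load balancing.
In \emph{APPROX}, 2013.

\bibitem{SSS09} P.~Sanders, N.~Sivadasan, and M.~Skutella.
Online scheduling with bounded migration.
\emph{Math. Oper. Res.} 34(2), 2009.

\bibitem{SV16} M.~Skutella and J.~Verschae.
Robust polynomial-time approximation schemes for parallel machine scheduling with job arrivals and departures.
\emph{Math. Oper. Res.} 41(3), 2016.

\end{thebibliography}

\end{document}
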